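\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\myo}[1]{\mathbf{O}_{#1}}
\newcommand{\de}{\leftarrow}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cut}{\mathit{cut}}
\newcommand{\ins}{\mathit{ins}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\rN}{\widetilde{N}}
\newcommand{\Hom}{\mathrm{Hom}}

\title{$\myo{n}$ is an $n$-MCFL that is unambiguous modulo any $m\geq 2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For all $n\geq 1$ and $m\geq 2$, we construct a multiple context-free grammar
of dimension $n$ for $\myo{n}$ in which the number of derivations of every
string of the language is congruent to $1$ modulo $m$. Earlier results
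guarantee only that a derivation exists. The dimension is optimal, and for
$n\geq 2$ the congruence cannot be replaced by an equality, in any dimension.
More precisely, for $n\geq 2$, a weighted multiple context-free grammar over a
commutative ring can compute the characteristic function of $\myo{n}$ if and
only if the ring has positive characteristic.
\end{abstract}

\section{Introduction}

The \emph{MIX language} consists of the strings over $\{a,b,c\}$ in which the
three symbols occur equally often. Since Bach (1981) and Joshi (1985), it has
served as a test of how much freedom of word order a grammatical formalism
permits. Kanazawa and Salvati (2012) showed that no tree adjoining grammar
generates it. Yuyama (2026) showed that no well-nested multiple context-free
grammar generates its analogue with four symbols.

The language $\myo{n}$ has symbols $a_i$ and $\overline{a}_i$, for
$1\leq i\leq n$, and contains the strings in which each $a_i$ occurs as often
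as $\overline{a}_i$. Salvati (2015) proved that $\myo{2}$, and with it MIX, is
generated by a multiple context-free grammar (MCFG) of dimension~2. Nederhof
(2016) gave a shorter proof, and Nederhof (2017) conjectured that dimension $n$
suffices for $\myo{n}$. Ho (2018) found a grammar of larger dimension, using
the Borsuk--Ulam theorem to halve the displacement of a path. Gebhardt, Meunier
and Salvati (2022) then proved the conjecture. Dimension $n-1$ does not suffice
(Nederhof, 2017; see also Yuyama, 2026, Theorem~2.14).

These proofs show that a tuple of strings can be divided in at least one way,
and they leave the number of derivations uncontrolled. We show that this number
can be made congruent to $1$ modulo any given $m$, at no cost in dimension. To
our knowledge this is new even for $n=m=2$. Counting derivations modulo 2 was
studied for context-free grammars by Bakinova et al.\ (2018). Our result can
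also be seen as a non-commutative counterpart of the theorems of Furstenberg
(1967) and of Denef and Lipshitz (1987), by which diagonals of rational
functions are algebraic modulo primes and modulo prime powers.

The idea is as follows. Let $p$ be a prime. A tuple can be shared out among $p$
tuples of roughly equal displacement, and a suitably weighted count of the ways
to do so equals $1-pY_1$, for an integer $Y_1$ that depends on the tuple. This
settles the problem modulo $p$. We show that the error $Y_1$ obeys a recurrence
of a similar kind, with an error $pY_2$, and so on, and that none of these
recurrences needs tuples of more than $n$ strings. The recurrences are obtained
from the work of Mandell (2001) on cochain algebras. The bound $n$ is obtained
from a theorem of Farmer (1979) on words without repeated letters.

\section{Initial problem}
\label{sec:problem}

A rule of an MCFG (Seki et al., 1991) has the form
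\[
T(w_1,\ldots,w_j)\ \de\ T_1(\vec{x}_1)\cdots T_r(\vec{x}_r).
\]
The variables on the right are distinct, and $w_1\cdots w_j$ consists of
terminals and of one occurrence of each of these variables. The start symbol
$S$ has one argument, and the \emph{dimension} is the largest number of
arguments of a nonterminal. A derivation is a tree of rules.

In a \emph{weighted} MCFG, each rule has a weight in a commutative ring, and we
require that each string has finitely many derivations. The weight of a
derivation is the product of the weights of its rules. The \emph{value} of a
string is the sum of the weights of its derivations.

Let $\Sigma$ be a finite alphabet, let $n\geq 1$, and let
$\mu:\Sigma^*\to\Z^n$ be a homomorphism. We call $\mu(w)$ the
\emph{displacement} of $w$, and write $L=\mu^{-1}(0)$. The language $\myo{n}$
is of this form, and so is MIX, with $n=2$.

\begin{theorem}
\label{thm:main}
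For every $m\geq 2$, the language $L$ is generated by an MCFG of dimension $n$
in which the number of derivations of each string of $L$ is finite and
congruent to $1$ modulo $m$.
\end{theorem}

\begin{theorem}
\label{thm:rings}
Let $n\geq 2$ and let $\Lambda$ be a non-zero commutative ring. If $\Lambda$
has positive characteristic, then a weighted MCFG over $\Lambda$ of dimension
$n$ gives value $1$ to the strings in $\myo{n}$ and value $0$ to all others. If
$\Lambda$ has characteristic $0$, then no weighted MCFG of any dimension does
so. In particular, $\myo{n}$ has no unambiguous MCFG.
\end{theorem}

The first half of Theorem~\ref{thm:rings} follows from Theorem~\ref{thm:main},
with $m$ the characteristic and all weights equal to $1$. The second half is an
application of the classical method of Flajolet (1987). Suppose there is such a
grammar in characteristic $0$. The subring generated by its weights has a
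homomorphism to the field $\overline{\mathbb{Q}}$ of algebraic numbers, so we
may take the weights in that field. Remove the rules with terminals outside the
alphabet of $\myo{2}$, and then the useless nonterminals. The generating
functions of the nonterminals, with $z$ counting terminals, satisfy a
polynomial system $\vec{f}=\Psi(z,\vec{f})$. The matrix
$\partial\Psi/\partial\vec{f}$ is nilpotent at $z=0$, because a cycle of
non-zero entries would give some string infinitely many derivations. By the
Jacobian criterion, the generating functions are therefore algebraic. But that
of $S$ is $\sum_t\binom{2t}{t}^2z^{2t}$, and
$\binom{2t}{t}^2\sim 16^t/(\pi t)$. An asymptotic factor $t^{-1}$ is impossible
for an algebraic series (Flajolet, 1987).

For Theorem~\ref{thm:main}, it is enough to prove the following, for each prime
$p$ and each $k\geq 1$.
\begin{itemize}
\item[$(*)$] There is an MCFG of dimension $n$ with integer weights, in which
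the strings outside $L$ have no derivation and the strings in $L$ have value
congruent to $1$ modulo $p^k$.
\end{itemize}
Indeed, take such a grammar for each factor $p^k$ in the prime factorization of
$m$. Join these grammars under a new start symbol, by rules whose weights are
$1$ modulo $p^k$ and $0$ modulo $m/p^k$. Change each weight to the number in
$\{1,\ldots,m\}$ that is congruent to it modulo $m$. Finally, replace a rule of
weight $c$ by $c$ unweighted copies, each with a fresh left-hand nonterminal
that is linked to the old one by an identity rule. The number of derivations of
a string in $L$ is now $1$ modulo $m$, and in particular it is not zero.

From here on, $p$ and $k$ are fixed. We may assume that $\Sigma$ has at least
two letters $a$ and $b$, since rules with unwanted letters can be removed
afterwards. We use the maximum norm on $\mathbb{R}^n$, and fix an integer
$\ell\geq 1$ that bounds the norm of the displacement of every letter.

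\section{Combinatorial view}
\label{sec:comb}

We use the language of differential graded operads, including the usual sign
rule for tensor products; see Berger and Fresse (2004, \S 0). An operad has a
chain complex of $r$-ary operations for each $r$, together with composition and
an action of the symmetric group $S_r$. Here $r\geq 1$, so algebras over an
operad have no unit.

A \emph{marked string} is a string in which some occurrences of letters carry a
hat. Let $D$ be the free abelian group on the marked strings, graded by the
number of marks. It is a ring under concatenation, whose unit $1$ is the empty
string. Let $\partial$ be the derivation with $\partial a=0$ and
$\partial\hat{a}=a-1$, for each letter $a$. One may think of $\hat{a}$ as an
edge along which the letter $a$ appears.

Let $X=D^{\otimes n}$. Its basis elements are $n$-tuples of marked strings,
which we call \emph{cells}. The dimension $\dim\sigma$ of a cell is its number
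of marks, and $\mu(\sigma)$ is the total displacement of its letters, marked or
not. A \emph{vertex} is a cell without marks, and $\emptyset$ is the vertex
whose components are all empty. A \emph{face} of a cell results from unmarking
or deleting one marked letter. The ring $D$ is the tensor algebra on the
contractible complex spanned by the elements $\hat{a}$ and $a-1$. Hence the
inclusion $\Z\emptyset\to X$ is a chain homotopy equivalence.

We now define a map $\cut_d:D\to D^{\otimes(d+1)}$ of degree $d$. Number the
factors $0,\ldots,d$, and write $w^{(i)}$ for $w$ placed in factor $i$. With
anticommuting symbols $\xi_1,\ldots,\xi_d$ of odd degree to keep track of
signs, let
\begin{equation}
\label{eq:cut}
\xi_1\cdots\xi_d\,\cut_d(w)\ =\ \pm\sum\ w_0^{(0)}\prod_{i=1}^{d}
\xi_i\bigl(\hat{a}_i^{(i)}-\hat{a}_i^{(i-1)}\bigr)\,w_i^{(i)}.
\end{equation}
The sum is over all factorizations $w=w_0a_1w_1\cdots a_dw_d$ in which
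$a_1,\ldots,a_d$ are unmarked letters. Thus $w$ is cut at $d$ letters, each of
which is marked and given to one of the two neighbouring pieces. We take
$\cut_0$ to be the identity. For $d\geq 1$ we choose the sign in front,
depending only on $d$, such that
\begin{equation}
\label{eq:boundary}
\partial\,\cut_d-(-1)^d\,\cut_d\,\partial\ =\
\sum_{i=0}^{d}(-1)^i\,\ins_i\,\cut_{d-1},
\end{equation}
where $\ins_i$ inserts an empty string as factor $i$.

To see that this is possible, let $N^*(\Delta^d)$ be the ring of normalized
cochains on the $d$-simplex, with basis elements $e_{i_0\cdots i_q}$ in degree
$-q$. Define a ring homomorphism
$D\to N^*(\Delta^d)\otimes D^{\otimes(d+1)}$ by
\[
\hat{a}\mapsto\sum_i e_i\,\hat{a}^{(i)},\qquad
a\mapsto\sum_i e_i\,a^{(i)}+\sum_{i<j}e_{ij}\,
\bigl(\hat{a}^{(j)}-\hat{a}^{(i)}\bigr).
\]
The differential of the first image is the second image minus $1$, so this is a
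chain map. The coefficient of $e_{01\cdots d}$ in the image of $w$ is
$\pm\cut_d(w)$. If index $i$ is omitted, the coefficient is
$\pm\ins_i\cut_{d-1}(w)$, with a sign that depends only on $d$. Taking the
coefficient of $e_{01\cdots d}$ in the chain map identity gives
(\ref{eq:boundary}) up to a sign that depends only on $d$, which we absorb into
$\cut_d$.

Applying $\cut_{d'}$ to factor $i$ of $\cut_d$ gives $\pm\cut_{d+d'}$. Indeed,
the new cuts fall within $w_i$, as marked letters are never cut, and each of
them inserts a factor of even degree in (\ref{eq:cut}). The only signs come
from reordering the symbols $\xi$ and from the signs in front, so they are the
same for all terms.

An element of $X^{\otimes r}=D^{\otimes rn}$ has $rn$ \emph{slots}. A
\emph{pattern} of arity $r$ is an $n$-tuple $\pi=(\pi_1,\ldots,\pi_n)$ of
non-empty sequences of slots, in which no slot is used twice. It defines a map
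$X\to X^{\otimes r}$: apply $\cut_{|\pi_j|-1}$ to component $j$, put the pieces
in the slots listed by $\pi_j$, and fill the unused slots with empty strings.
The degree of this map is the number of used slots minus $n$.

These maps are linearly independent. For given $\pi$, let component $j$ be a
concatenation of $|\pi_j|$ blocks from $ab^+$, with all blocks in the tuple
distinct. Put the blocks in the slots listed by $\pi$, and mark the first
letter of each block that does not begin a component. The resulting basis
element occurs in the image under $\pi$, and in the image under no other
pattern.

Let $\cP(r)\subseteq\Hom(X,X^{\otimes r})$ be the span of the patterns. By
(\ref{eq:boundary}) it is a subcomplex, whose differential deletes one slot
from a sequence of length at least 2, with the usual alternating signs. A
composite of patterns is a pattern up to sign, or it is zero if an unused slot
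is to be cut. Hence $\cP$ is an operad, and $X$ is a coalgebra over it. The
equation $\pi(\emptyset)=\epsilon(\pi)\,\emptyset^{\otimes r}$ defines a
surjective chain map $\epsilon:\cP(r)\to\Z$ that respects composition and
permutation. Its kernel will be called $\overline{\cP}(r)$.

\begin{lemma}
\label{lem:conn}
For $r\geq 2$, the complex $\overline{\cP}(r)\otimes\F_p$ has no homology in
degrees below $n(r-1)$.
\end{lemma}

\begin{proof}
Consider the complex spanned by the words without repeated letters over an
alphabet of size $c$, including the empty word, with the alternating sum of
deletions as differential. Farmer (1979) proved that it is exact in all lengths
below $c$.

Let $I_j$ be the complex over $\F_p$ spanned by the $j$-tuples of non-empty
sequences of the $rn$ slots, without repetition, graded by the number of used
slots. Define $I'_j$ likewise, but allow the first sequence to be empty. Filter
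$I'_j$ by the total length of the other sequences. The quotients are sums of
Farmer's complexes on the slots that those sequences leave unused, so $I'_j$ is
exact in degrees below $rn$. The exact sequence
$0\to I_{j-1}\to I'_j\to I_j\to 0$ gives $H_t(I_j)\cong H_{t-1}(I_{j-1})$ for
$t<rn$. As $I_0=\F_p$, the only homology of $I_n$ below degree $rn$ is $\F_p$
in degree $n$. Now $\cP(r)\otimes\F_p$ is $I_n$ with degrees lowered by $n$,
and $\epsilon$ maps its homology in degree $0$ onto $\F_p$, hence
isomorphically.
\end{proof}

\section{Geometrical view}
\label{sec:geo}

Let $\cE$ be the Barratt--Eccles operad. The complex $\cE(r)$ is a free
resolution of $\Z$ over $\Z[S_r]$, and $\cE(1)=\Z$. The normalized cochains of
a simplicial set form an $\cE$-algebra, naturally in the simplicial set (Berger
and Fresse, 2004). Naturality implies that the operations are \emph{local}: if
$\omega\in\cE(r)$ and $\omega(\alpha_1,\ldots,\alpha_r)$ is non-zero on a
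simplex, then each $\alpha_j$ is non-zero on that simplex or on one of its
subsimplices.

Triangulate $\mathbb{R}^n$ as the product of $n$ simplicial lines with vertex
set $\Z$. Let $A$ be the $\cE$-algebra of finitely supported integer cochains,
and let $\int:A^n\to\Z$ be the sum over the oriented $n$-simplices. A
\emph{box} $Q$ is a product of intervals of positive length with integer end
points. The cochains that vanish outside $Q$ and on its boundary form a
subcomplex $A(Q)$. Its only cohomology is $\Z$ in degree $n$, and $\int$ gives
the isomorphism.

For $v\in\Z^n$, choose $x_v\in A^n$ supported on a single simplex of
$v+[0,1]^n$, with $\int x_v=1$. Collapsing everything outside the interior of
that simplex shows that $\Z x_0$ is a subalgebra of $A$, isomorphic to the
reduced cochains of the sphere $\Delta^n/\partial\Delta^n$.

Let $\cT$ be the operad with $\cT(r)=\cP(r)\otimes\cE(r)$. The map $\epsilon$
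gives a surjection $\cT\to\cE$. An element $f$ of degree $q$ in $\Hom(X,A)$
assigns to each cell $\sigma$ a cochain $f(\sigma)\in A^{q-\dim\sigma}$. These
elements form a $\cT$-algebra, with
\[
(\delta f)(\sigma)=\delta(f(\sigma))-(-1)^qf(\partial\sigma),\qquad
(\pi\otimes\omega)(f_1,\ldots,f_r)=
\pm\,\omega\circ(f_1\otimes\cdots\otimes f_r)\circ\pi .
\]
Evaluation at $\emptyset$ is a homomorphism from this algebra to $A$.

For an integer $C\geq 1$, let $Q_C(v)$ be the smallest box containing all
points within distance $C$ of $v$ or of $v/C$. We call $f$ \emph{controlled} if
there is a $C$ such that $f(\sigma)\in A(Q_C(\mu(\sigma)))$ for all cells
$\sigma$.

\begin{lemma}
\label{lem:shrink}
For all $C$ and $r$ there is a constant $c\geq 0$ with the following property.
Let $v=v_1+\cdots+v_r$, and let $z$ be a point within distance $1$ of each
$Q_C(v_j)$. Then $z$ is within distance $c$ of $Q_{rC}(v)$. If $r\geq 2$, then
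also $|v_j|\leq\frac{C}{C+1}|v|+c$ for each $j$.
\end{lemma}

\begin{proof}
We may consider one coordinate at a time. Then $v_j=\rho_jz+O(1)$ with
$1\leq\rho_j\leq C$. Hence $v=\rho z+O(1)$, where $\rho=\sum_j\rho_j$ lies
between $1$ and $rC$. It follows that $z=v/\rho+O(1)$ and
$v_j=(\rho_j/\rho)v+O(1)$. If $r\geq 2$, then
$\rho_j/\rho\leq\rho_j/(\rho_j+1)\leq C/(C+1)$.
\end{proof}

Patterns preserve the total displacement, and passing to a face changes it by
at most $\ell$. By locality and Lemma~\ref{lem:shrink}, the controlled elements
therefore form a $\cT$-subalgebra, which we call $\cA$. We next show that
primitives in $\cA$ can be computed from one cell to the next.

\begin{lemma}
\label{lem:prim}
Let $g\in\cA$ be a cocycle of degree $q+1$, where either $q=n$, or $q=n-1$ and
$g(\emptyset)=0$. Then $g=\delta f$ for some $f\in\cA$ of the following form.
If $q=n$, then $f(s)=Y(s)\,x_{\mu(s)}$ for all vertices $s$, where $Y$ is an
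integer function whose value at $\emptyset$ can be prescribed. For all other
cells if $q=n$, and for all cells if $q=n-1$,
\begin{equation}
\label{eq:prim}
f(\sigma)=\kappa\bigl(g(\sigma)+(-1)^qf(\partial\sigma)\bigr),
\end{equation}
where the linear map $\kappa:A\to A$ depends on $\sigma$ only through
$\dim\sigma$ and $\mu(\sigma)$.
\end{lemma}

\begin{proof}
Write $\alpha(\sigma)=g(\sigma)+(-1)^qf(\partial\sigma)$. We need
$\delta(f(\sigma))=\alpha(\sigma)$, and proceed by induction on $\dim\sigma$.

If $q=n$, then $\sigma\mapsto\int g(\sigma)$ is a $1$-cocycle on $X$, and hence
a coboundary. We can therefore choose $Y$, with any value at $\emptyset$, such
that $\int\alpha(\sigma)=0$ for all cells of dimension $1$. On vertices there
is nothing to check, as $A^{n+1}=0$. If $q=n-1$, then $s\mapsto\int g(s)$ is a
$0$-cocycle on $X$ that vanishes at $\emptyset$, so $\int\alpha(s)=0$ for all
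vertices. In either case, for cells of higher dimension, $\alpha(\sigma)$ has
degree below $n$, and the inductive hypothesis gives
\[
\delta(\alpha(\sigma))=(-1)^{q+1}g(\partial\sigma)+(-1)^qg(\partial\sigma)=0 .
\]

Suppose $f$ is defined and controlled below dimension $d$. Then there is a
$C_d$ such that, for each cell $\sigma$ of dimension $d$, the cochain
$\alpha(\sigma)$ lies in $A(Q)$, where $Q=Q_{C_d}(\mu(\sigma))$. By the above
it is a coboundary in $A(Q)$. As the cohomology of $A(Q)$ is free, the
coboundaries of $A(Q)$ form a free direct summand of $A(Q)$, and thereby of
$A$. So there is a linear map $\kappa:A\to A(Q)$ of degree $-1$, depending only
on $Q$, that sends each of them to a primitive. Define $f(\sigma)$ by
(\ref{eq:prim}). Since $f$ vanishes above dimension $q$, it is controlled.
\end{proof}

\section{Recurrences}
\label{sec:rec}

A \emph{cell algebra} over an operad is a free graded algebra on a list of
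generators, with a differential that sends each generator into the subalgebra
on the earlier ones. We write $F\langle y\rangle$ for $F$ with a further
generator $y$. An element is \emph{decomposable} if it is a sum of operations
of arity at least $2$ applied to generators. The decomposable elements form a
subcomplex.

The following lemma provides all the recurrences we need. Its equations imitate
the iteration of the Fermat quotient $t\mapsto(t-t^p)/p$.

\begin{lemma}
\label{lem:tower}
There is a cell algebra $B$ over $\cT$ with generators
$y_0,y_1,h_0,y_2,h_1,\ldots$, in this order, where $y_i$ has degree $n$ and
$h_i$ has degree $n-1$, such that
\begin{equation}
\label{eq:tower}
\delta y_i=W_i,\qquad \delta h_i=y_i-R_i-p\,y_{i+1}.
\end{equation}
Here $W_0=0$, and $R_i$ and $W_{i+1}$ are decomposable elements of the
subalgebra $B_i$ on $y_0,\ldots,y_i$, $h_0,\ldots,h_{i-1}$. Moreover, there is
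a homomorphism $\varphi:B\to\cA$ such that, for each generator $u$, the element
$\varphi(u)$ is a primitive of $\varphi(\delta u)$ as in Lemma~\ref{lem:prim}.
If $Y_i$ denotes the integer function belonging to $\varphi(y_i)$, then
$Y_0=1$.
\end{lemma}

The proof takes up the rest of this section. We first work over $\cE$ and
modulo $p$, then lift the result to $\cT$ and the integers, and finally
construct $\varphi$.

Write $\rN(U)$ for the reduced normalized cochains of a pointed simplicial set
$U$, with coefficients in $\F_p$. Let $K$ and $E$ be the simplicial sets whose
$d$-simplices are, respectively, the normalized $(n+1)$-cocycles and the
normalized $n$-cochains on $\Delta^d$ with values in $\F_p$ (May, 1967,
\S\S 23--24). Then $K$ is the standard Eilenberg--Mac\,Lane complex
$K(\F_p,n+1)$, the space $E$ is contractible, and the coboundary $E\to K$ is a
Kan fibration. Every normalized $(n+1)$-cocycle on a simplicial set is the
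pullback of a tautological cocycle $\iota$ on $K$. On $E$ there is a
tautological $n$-cochain $\eta$, whose coboundary is the pullback of $\iota$.
Note that $K$ has a single simplex in each dimension up to $n$. The space $E$
has a single simplex in each dimension below $n$, and $\eta$ identifies its
$n$-simplices with $\F_p$.

We use two results of Mandell (2001, Theorem~6.2 and Lemma~5.2) about algebras
over $\cE\otimes\F_p$.
\begin{itemize}
\item[(M1)] In the free algebra on a cocycle $w$ of degree $n+1$, let $P(w)$ be
a cocycle of arity $p$ that represents the Steenrod operation $P^0$ applied to
$w$ (or $\mathit{Sq}^0$ if $p=2$). Let $M$ be the cell algebra on $w$ and $z$
with $\delta w=0$ and $\delta z=w-P(w)$. Then $w\mapsto\iota$, $z\mapsto 0$
defines a quasi-isomorphism $M\to\rN(K)$.
\item[(M2)] Let $U\to K$ be a map from a pointed connected simplicial set that
is finite in each dimension. Let $F\leftarrow M\to M'$ be a diagram of cell
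algebras, where $M'$ results from $M$ by adding generators. If this diagram
maps by quasi-isomorphisms to $\rN(U)\leftarrow\rN(K)\to\rN(E)$, then its
pushout maps by a quasi-isomorphism to $\rN(U\times_KE)$.
\end{itemize}
Mandell states these for unital algebras over $\overline{\F}_p$. Adjoining a
unit and extending scalars does not affect whether a map is a
quasi-isomorphism. In (M1) the image of $z$ must be $0$, because $\rN(K)$
vanishes in degree $n$. In (M2) the pushout is a homotopy pushout, because cell
algebras are cofibrant. See also Mandell (2019, \S 12), and Chataur and Scott
(2003, \S 4) for the use of the Barratt--Eccles operad.

Let $F$ be a cell algebra over $\cE\otimes\F_p$ on generators
$y_0,h_0,\ldots,y_{i-1},h_{i-1}$, with degrees as in Lemma~\ref{lem:tower}, in
which each $\delta h_j-y_j$ is decomposable. We call $F$ \emph{spatial} if
there is a quasi-isomorphism of algebras $\gamma:F\to\rN(U)$, where:
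\begin{itemize}
\item $U$ is finite in each dimension, with a single simplex in each dimension
below $n$; and
\item for all $t_0,\ldots,t_{i-1}\in\F_p$, there is an $n$-simplex of $U$ on
which each $\gamma(y_j)$ has value $t_j$.
\end{itemize}
Note that $\rN(U)$ vanishes in degree $n-1$, so that $\gamma(h_j)=0$. The zero
algebra is spatial, with $U$ a point.

\begin{lemma}
\label{lem:step}
Let $F$ be spatial, let $W\in F$ be a cocycle of degree $n+1$, and let
$\delta y=W$. There is a decomposable $R\in F\langle y\rangle$ of degree $n$
with $\delta R=W$, such that $F\langle y,h\rangle$, with $\delta h=y-R$, is
spatial.
\end{lemma}

\begin{proof}
The cocycle $\gamma(W)$ is the pullback of $\iota$ along a map $U\to K$. By
(M1) we have $\iota=P(\iota)$, so $\gamma(W-P(W))=0$. Hence $W-P(W)=\delta H$
for some $H\in F$ of degree $n$, and $\gamma(H)$ is a cocycle. By subtracting a
cocycle from $H$ we can make $\gamma(H)$ a coboundary, and thereby $0$. The
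elements $\delta h_j$ are cocycles in the kernel of $\gamma$, and by
subtracting multiples of them we can also make $H$ decomposable. Now
$w\mapsto W$, $z\mapsto H$ defines a map $M\to F$ that is compatible with
$\rN(K)\to\rN(U)$.

The free algebra on a finite acyclic complex is acyclic in each arity, because
$\cE(r)$ is free over $S_r$. In the free algebra on $y$ and $w$, with
$\delta y=w$, there is therefore an element $P'(y,w)$ of arity $p$ with
$\delta P'(y,w)=P(w)$. Let $M'=M\langle y,h\rangle$, with
\[
\delta y=w,\qquad \delta h=y-P'(y,w)-z .
\]
This algebra is also freely generated by $y$, $\delta y$, $h$ and $\delta h$,
so it is acyclic. The element $\eta-P'(\eta,\delta\eta)$ is a cocycle of degree
$n$ in $\rN(E)$. It is zero, since $\rN(E)$ is acyclic and vanishes in degree
$n-1$. Hence $y\mapsto\eta$, $h\mapsto 0$ extends $M\to\rN(K)\to\rN(E)$ to a
quasi-isomorphism $M'\to\rN(E)$.

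The pushout of $F\leftarrow M\to M'$ is $F\langle y,h\rangle$, with
$R=P'(y,W)+H$. By (M2) it maps by a quasi-isomorphism to $\rN(U\times_KE)$. Up
to dimension $n$, the simplices of $U\times_KE$ are those of $U\times E$, and
$y$ is mapped to the pullback of $\eta$. So the pushout is spatial.
\end{proof}

We now construct $B$. Suppose we have $B_i$ and a spatial algebra $F_i$, such
that $\cT\to\cE$ and reduction modulo $p$ turn $B_i$ into
$F_i\langle y_i\rangle$, with the image of $W_i$ lying in $F_i$. For $i=0$ this
holds with $F_0=0$. Lemma~\ref{lem:step} gives an element
$R\in F_i\langle y_i\rangle$ and a spatial algebra
$F_{i+1}=F_i\langle y_i,h_i\rangle$. We have to lift $R$ to $B_i$, and this is
the step where it matters that tuples have $n$ components.

The map $B_i\otimes\F_p\to F_i\langle y_i\rangle$ is surjective on decomposable
elements. Its kernel on those elements is the complex
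\[
J\ =\ \bigoplus_{r\geq 2}\
\bigl(\overline{\cP}(r)\otimes\cE(r)\bigr)\otimes_{S_r}V^{\otimes r},
\]
where $V$ is the span of the generators over $\F_p$. We claim that
$H^{n+1}(J)=0$. Give each generator $u$ in turn a positive integer size, larger
than the total size of the generators in any term of $\delta u$. Filter $J$ by
total size. In the quotients, only the differential of the operad remains. By
Lemma~\ref{lem:conn}, the complex $\overline{\cP}(r)\otimes\cE(r)\otimes\F_p$
is exact below degree $n(r-1)$. It is non-negatively graded and consists of
free $\F_p[S_r]$-modules, so it stays exact in that range after tensoring with
any $\F_p[S_r]$-module. As $V^{\otimes r}$ lies in degrees at most $nr$, the
quotients have no cohomology above degree $nr-n(r-1)=n$. The claim follows by
induction on total size.

Take any decomposable lift $R'\in B_i\otimes\F_p$ of $R$. Then $\delta R'-W_i$
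is a cocycle of degree $n+1$ in $J$. By the claim, we can change $R'$ by an
element of $J$ to make this cocycle zero. Lifting to the integers, we obtain a
decomposable $R_i\in B_i$ that maps to $R$ and satisfies
$\delta R_i\equiv W_i$ modulo $p$. Each $\cT(r)$ is free over $\Z[S_r]$, so
$B_i$ is torsion-free. Therefore
\[
W_{i+1}=(W_i-\delta R_i)/p
\]
is a decomposable cocycle in $B_i$. We can now add $y_{i+1}$ and $h_i$ with the
differentials (\ref{eq:tower}), since
$\delta(y_i-R_i-p\,y_{i+1})=0$. The resulting $B_{i+1}$ reduces to
$F_{i+1}\langle y_{i+1}\rangle$, as required for the next step.

It remains to construct $\varphi$. We do so inductively, such that
$\varphi(y_j)(\emptyset)=t_jx_0$, for certain integers $t_j$, and
$\varphi(h_j)(\emptyset)=0$. For $\varphi(y_0)$, apply Lemma~\ref{lem:prim} to
$g=0$ with $t_0=1$. Then $Y_0$ is a $0$-cocycle on $X$, so $Y_0=1$.

Suppose $\varphi$ is defined on $B_i$. Followed by evaluation at $\emptyset$,
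it maps $B_i$ into the subalgebra $\Z x_0$. As $F_{i+1}$ is spatial, its space
$U$ has an $n$-simplex with values $t_0,\ldots,t_i$ modulo $p$. This simplex is
a map $\Delta^n/\partial\Delta^n\to U$, which gives a homomorphism
$F_{i+1}\to\F_px_0$ with $y_j\mapsto t_jx_0$ and $h_j\mapsto 0$. That
homomorphism sends $\delta h_i=y_i-R$ to zero. On the generators of $B_i$ it
agrees modulo $p$ with evaluation of $\varphi$ at $\emptyset$. Hence
\[
\varphi(y_i-R_i)(\emptyset)=p\,t_{i+1}\,x_0
\]
for some integer $t_{i+1}$. Let $\varphi(y_{i+1})$ be a primitive of
$\varphi(W_{i+1})$ as in Lemma~\ref{lem:prim}, with
$Y_{i+1}(\emptyset)=t_{i+1}$. Then $\varphi(y_i-R_i-p\,y_{i+1})$ is a cocycle
that vanishes at $\emptyset$. A second application of Lemma~\ref{lem:prim}
gives $\varphi(h_i)$, which vanishes at $\emptyset$ by (\ref{eq:prim}). This
completes the proof of Lemma~\ref{lem:tower}.

\section{The final grammar}
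\label{sec:final}

We keep only the generators $y_i$ and $h_i$ with $i<k$, and fix one $C$ that
controls all their images under $\varphi$. Read from the root downward, the
grammar will remove letters while the displacement is small, and divide the
tuple once the displacement has become large.

Let $T$ be one of the elements $W_i$ or $R_i$ with $i<k$. It is a finite sum of
integer multiples of terms $(\pi\otimes\omega)(u_1,\ldots,u_r)$, with $\pi$ a
pattern, $r\geq 2$, and $u_1,\ldots,u_r$ generators. Such a term contributes to
$\varphi(T)(\sigma)$ the sum
\begin{equation}
\label{eq:expand}
\sum\ \pm\ \omega(\tau_1^*,\ldots,\tau_r^*)\
\prod_{j=1}^{r}\varphi(u_j)(\sigma_j)[\tau_j].
\end{equation}
Here $\sigma_1\otimes\cdots\otimes\sigma_r$ ranges over the terms of
$\pi(\sigma)$, and $\tau_j$ ranges over the simplices of dimension
$\deg u_j-\dim\sigma_j$ in $Q_C(\mu(\sigma_j))$. We write $\tau^*$ for the
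cochain dual to $\tau$, and $\alpha[\tau]$ for the value of $\alpha$ on $\tau$.
We omit the summands with $\omega(\tau_1^*,\ldots,\tau_r^*)=0$. In those that
remain, $\dim\sigma_j\leq n$, and by locality and Lemma~\ref{lem:shrink},
\[
|\mu(\sigma_j)|\leq\tfrac{C}{C+1}\,|\mu(\sigma)|+c ,
\]
with one constant $c$ for all choices of $T$. Choose $\beta$ such that
$\frac{C}{C+1}\beta+c+n\ell\leq\beta$.

We call a cell $\sigma$ \emph{admissible} if marks occur only on first or last
letters of components, and $|\mu(\sigma)|+\ell\dim\sigma\leq\beta$. The faces
of an admissible cell are admissible. So are the cells $\sigma_j$ in
(\ref{eq:expand}), since cutting puts marks only at the ends of pieces, and
\begin{equation}
\label{eq:small}
|\mu(\sigma_j)|\leq\beta-n\ell .
\end{equation}

The \emph{quantities} of index $i$ at an admissible cell $\sigma$ are the
integers $\varphi(y_i)(\sigma)[\tau]$ and $\varphi(h_i)(\sigma)[\tau]$, for
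$\tau$ in $Q_C(\mu(\sigma))$, and also $Y_i(\sigma)$ if $\sigma$ is a vertex.
Each quantity is given by exactly one of the following equations. The last four
concern cells other than $\emptyset$.
\begin{itemize}
\item[(a)] At $\emptyset$, each quantity is a fixed integer.
\item[(b)] At a vertex $s$, we have $\varphi(y_i)(s)=Y_i(s)\,x_{\mu(s)}$.
\item[(c)] For every other combination of a generator $u$ and a cell $\sigma$,
\[
\varphi(u)(\sigma)=
\kappa\bigl(\varphi(\delta u)(\sigma)\pm\varphi(u)(\partial\sigma)\bigr).
\]
\item[(d)] At a vertex $s$ with $|\mu(s)|\leq\beta-\ell$, let $\hat{s}$ and
$s'$ result from marking and from deleting the first letter of the first
non-empty component. These cells are admissible, and
\[
Y_i(s)=Y_i(s')\pm\textstyle\int\varphi(W_i)(\hat{s}).
\]
\item[(e)] At a vertex $s$ with $|\mu(s)|>\beta-\ell$,
\[
Y_i(s)=\textstyle\int\varphi(R_i)(s)+p\,Y_{i+1}(s).
\]
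\end{itemize}
Equations (b) and (c) come from Lemma~\ref{lem:prim}. For (d) and (e), apply
$\varphi$ to the two equations (\ref{eq:tower}), evaluate at $\hat{s}$ and at
$s$ respectively, and integrate. After substitution of (\ref{eq:tower}) and
(\ref{eq:expand}), each quantity is expressed as a sum of terms, each of which
is an integer coefficient times a product of quantities at admissible cells.
The only terms involving index $k$ are those from $p\,y_k$ in (c) and
$p\,Y_k$ in (e). We drop them.

We now turn the equations into rules. The \emph{yield} of a cell is the tuple
obtained by unmarking all its letters. The \emph{type} of an admissible cell
records its displacement and, for each component, whether its length is $0$,
$1$ or more, and which of its end letters are marked. There are finitely many
types, and a cell is determined by its type and its yield. We introduce a
nonterminal with $n$ arguments for each type and each quantity at cells of that
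type.

Consider a term in the equation for a quantity at $\sigma$, with factors at
cells $\sigma_1,\ldots,\sigma_r$. Its \emph{description} lists the nonterminals
involved and says how the term arose. For a face, this includes which mark was
removed and which letter, if any, was deleted. For a summand of
(\ref{eq:expand}), it includes the term of $T$, and the side to which each cut
letter was given, but not the positions of the cuts. There are finitely many
descriptions. A description determines the coefficient, because $\kappa$ and
all signs depend only on the listed data. It also determines how the yield of
$\sigma$ is concatenated from the components of the yields of
$\sigma_1,\ldots,\sigma_r$ and at most one terminal.

For each description that occurs, we make a rule that performs this
concatenation, with the coefficient as weight. Variables for unused slots,
which are empty according to their type, are appended to the first argument.
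Equation (a) gives axioms for the empty tuple. Should two descriptions give the
same rule, their weights are added.

Conversely, take any cells of the types listed for $\sigma_1,\ldots,\sigma_r$
in a description. Undoing the cuts, or the passage to a face, gives a cell of
the type listed for $\sigma$, together with a term that has this description.
This is because the types tell which pieces are empty, which consist of one
letter, and where the marks are. It follows that a nonterminal derives only
yields of cells of its type. It also follows that, for a given cell, the terms
of an equation correspond one to one to the pairs of a description and a way to
match its rule against the yield, with tuples of the listed types on the right.

Next we show that the recursion terminates. No cell on the right of an equation
has more letters than the cell on the left, and if it has equally many, then it
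has the same displacement $v$. For each $v$, order the quantities as follows.
Those belonging to generators are ordered first by the position of the
generator in the list $y_0,y_1,h_0,y_2,h_1,\ldots$, and then by the dimension
of the cell. If $|v|\leq\beta-\ell$, put $Y_i$ immediately before the
quantities of $y_i$. Otherwise, put $Y_{k-1},\ldots,Y_0$ at the very beginning,
in this order. Every factor on the right of an equation then has fewer letters,
or comes earlier in the order:
\begin{itemize}
\item in (b), because $Y_i$ precedes the quantities of $y_i$;
\item in (c), because $\delta u$ involves only earlier generators, and faces
have smaller dimension;
\item in (d), because $s'$ is shorter, and $W_i$ involves only generators
before $y_i$; and
\item in (e), because $Y_{i+1}$ precedes $Y_i$, and by (\ref{eq:small}) no
$\sigma_j$ has the same displacement as $s$.
\end{itemize}
So each tuple has finitely many derivations from each nonterminal.

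By induction on the number of letters and then on this order, the total weight
of these derivations is congruent modulo $p^{k-i}$ to the quantity that the
nonterminal stands for, where $i$ is its index. Indeed, an equation for index
$i$ involves only quantities of index at most $i$, apart from quantities of
index $i+1$ that are multiplied by $p$. The terms we dropped occur only for
$i=k-1$, and they are multiples of $p$.

Finally, add rules $S(x_1\cdots x_n)\de I(x_1,\ldots,x_n)$ of weight $1$. Here
$I$ ranges over the nonterminals for $Y_0$ whose type has displacement $0$ and
has all components empty except possibly the first. A string $w$ outside $L$
has no derivation. For $w$ in $L$, the vertex $s$ with first component $w$ and
all others empty is admissible, and the value of $w$ is congruent to $Y_0(s)=1$
modulo $p^k$. This proves $(*)$, and with it Theorems~\ref{thm:main}
and~\ref{thm:rings}.

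\section{Conclusions and outlook}

The optimal dimension $n$ for $\myo{n}$ is compatible with unambiguity modulo
every $m\geq 2$, although for $n\geq 2$ no dimension permits unambiguity
itself. The proof does not rely on the earlier results that $\myo{2}$ or
$\myo{n}$ is an MCFL, and so it yields these as consequences.

The result extends to automata with $n$ blind counters. Consider a finite
automaton with weights in a commutative ring of positive characteristic, in
which each transition reads a letter and adds a vector in $\Z^n$. Give a string
the total weight of its accepting runs with sum $0$. This function is computed
by a weighted MCFG of dimension $n$. To obtain it, apply Theorem~\ref{thm:main}
to the alphabet of transitions, and annotate each argument with a first and a
last state, which can be done in just one way for each derivation of a run.
Then replace each transition by its letter, multiplying its weight into the
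rule. For one state and one letter, this recovers the fact that the constant
terms of the powers of an integer Laurent polynomial have a generating function
that is congruent modulo $m$ to an algebraic one.

We have not tried to keep the grammar small. If $m=p$ is prime, only $R_0$ is
needed, and it can be taken of arity $p$, since the differential of $B_0$
preserves arity. Right-hand sides then have at most $p$ nonterminals. In
particular, there is a binary grammar of dimension $n$ for $\myo{n}$ in which
every string of the language has an odd number of derivations. We do not know
whether binary rules suffice, in dimension $n$, for every modulus.

\section*{References}
\small
\begin{list}{}{\setlength{\leftmargin}{1em}\setlength{\itemindent}{-1em}
\setlength{\itemsep}{0pt}}
\item E. Bach. 1981. Discontinuous constituents in generalized categorial
grammars. In \emph{Proceedings of the 11th Annual Meeting of the North Eastern
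Linguistic Society}.
\item E. Bakinova, A. Basharin, I. Batmanov, K. Lyubort, A. Okhotin and
E. Sazhneva. 2018. Formal languages over GF(2). In \emph{Proceedings of LATA}.
\item C. Berger and B. Fresse. 2004. Combinatorial operad actions on cochains.
\emph{Mathematical Proceedings of the Cambridge Philosophical Society},
137:135--174.
\item D. Chataur and J. A. Scott. 2003. $E_\infty$ cell models for free and
based loop space cohomology. arXiv:math/0306421.
\item J. Denef and L. Lipshitz. 1987. Algebraic power series and diagonals.
\emph{Journal of Number Theory}, 26:46--67.
\item F. D. Farmer. 1979. Cellular homology for posets. \emph{Mathematica
Japonica}, 23:607--613.
\item P. Flajolet. 1987. Analytic models and ambiguity of context-free
languages. \emph{Theoretical Computer Science}, 49:283--309.
\item H. Furstenberg. 1967. Algebraic functions over finite fields.
\emph{Journal of Algebra}, 7:271--277.
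\item K. Gebhardt, F. Meunier and S. Salvati. 2022. $O_n$ is an $n$-MCFL.
\emph{Journal of Computer and System Sciences}, 127:41--52.
\item M.-C. Ho. 2018. The word problem of $\Z^n$ is a multiple context-free
language. \emph{Groups Complexity Cryptology}, 10:9--15.
\item A. K. Joshi. 1985. Tree adjoining grammars: How much context-sensitivity
is required to provide reasonable structural descriptions? In \emph{Natural
Language Parsing}. Cambridge University Press.
\item M. Kanazawa and S. Salvati. 2012. MIX is not a tree-adjoining language.
In \emph{Proceedings of ACL}, pages 666--674.
\item M. A. Mandell. 2001. $E_\infty$ algebras and $p$-adic homotopy theory.
\emph{Topology}, 40:43--94.
\item M. A. Mandell. 2019. Operads and operadic algebras in homotopy theory.
arXiv:1912.13047.
\item J. P. May. 1967. \emph{Simplicial Objects in Algebraic Topology}.
Van Nostrand.
\item M.-J. Nederhof. 2016. A short proof that $O_2$ is an MCFL. In
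\emph{Proceedings of ACL}, pages 1117--1126.
\item M.-J. Nederhof. 2017. Free word order and MCFLs. In \emph{From Semantics
to Dialectometry}. College Publications.
\item S. Salvati. 2015. MIX is a 2-MCFL and the word problem in $\Z^2$ is
captured by the IO and the OI hierarchies. \emph{Journal of Computer and System
Sciences}, 81:1252--1277.
\item H. Seki, T. Matsumura, M. Fujii and T. Kasami. 1991. On multiple
context-free grammars. \emph{Theoretical Computer Science}, 88:191--229.
\item T. Yuyama. 2026. On the Kanazawa--Salvati conjecture. arXiv:2609.13871.
\end{list}

\end{document}
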